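\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\Pq}{\mathbf P}
\newcommand{\Eq}{\mathbf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\1}{\mathbf 1}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\oP}{o_{\PP}}
\newcommand{\til}{\widetilde}

\begin{document}
\title{\bf A characterisation of cutoff for random walks on graphs with added weighted random matching}
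\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected graph of bounded degree on $n$ vertices, and let $G^*$ be obtained by adding a uniform random perfect matching whose edges have weight $\eps\to0$. We give necessary and sufficient conditions for the walk on $G^*$ to have cutoff, with no further assumption on $G$ or $\eps$. When $1/\eps$ is much smaller than the mixing time of $G$, cutoff is equivalent to a Lindeberg condition on the information carried by the first added edge that the walk crosses. This condition holds if the entropy of that edge is $o(\log n)$ from every starting vertex, and so for every $G$ if $\eps\gg1/\log n$. This proves two conjectures and solves an open problem of Baran, Hermon, \v Sarkovi\'c and Sousi. We also identify the cutoff time and show that the occurrence of cutoff need not be monotone in $\eps$.
\end{abstract}

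\section{Introduction}

We ask exactly when a lightly weighted random matching, added to a given graph, makes the random walk exhibit cutoff.

\begin{definition}
Let $G=G_n$ be a connected graph on a set $V$ of $n$ vertices, where $n$ is even, with degrees at most a constant $\Delta$. Let $\eps=\eps_n\in(0,1)$ and let $\eta$ be a uniform random perfect matching of $V$. The graph $G^*$ consists of the edges of $G$, with weight $1$, and the edges of $\eta$, with weight $\eps$. We call the latter \emph{long-range edges}. We write $X$ for the discrete-time weighted random walk on $G^*$, $P$ for its transition matrix and $\pi$ for its invariant distribution.
\end{definition}

Hermon, Sly and Sousi~\cite{HSS} proved that $X$ has cutoff when $\eps=1$. Baran, Hermon, \v Sarkovi\'c and Sousi~\cite{BHSS} introduced the weighted model and noted that the same holds when $\eps\asymp1$ \cite[Proposition 6.4]{BHSS}. We therefore \textbf{assume throughout that $\eps\to0$}. In this range \cite{BHSS} obtains cutoff for graphs of polynomial growth when $\eps=n^{-o(1)}$, for graphs of linear entropy growth when $\eps\gg1/\log n$, and for arbitrary $G$ when $\eps\gg\log\log n/\log n$. Here we treat all graphs and all weights.

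Let $d_x(t)=d_{\mathrm{TV}}(P^t(x,\cdot),\pi)$, $d(t)=\max_xd_x(t)$ and $\tmix(\theta)=\min\{t:d(t)\le\theta\}$. A superscript or subscript $G$ refers to the simple random walk on $G$. We put $t_G=\tmix^G(1/4)$, which is infinite if $G$ is bipartite. A sequence of chains has \emph{cutoff} if $\tmix(\theta)/\tmix(1-\theta)\to1$ for every $\theta\in(0,1)$. We say that $G^*$ has \emph{cutoff with high probability (whp)} if this convergence holds in probability. We write $a\ll b$ for $a=o(b)$, $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The uniform distribution on $V$ is $\U$ and the average degree of $G$ is $\kappa$.

\begin{definition}
Let $T\ge1$ be the first step at which $X$ crosses a long-range edge, and let $W=X_{T-1}$. The law $\Pq_x$ of $(T,W)$ given $X_0=x$ does not depend on $\eta$. Set
\[
Q(x,y)=\Pq_x(W=y),\qquad \xi=-\log Q(X_0,W),\qquad h(x)=\Eq_x[\xi],\qquad h=\Eq_\U[\xi].
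\]
We call $\xi$ the \emph{information} of the crossing. Thus $h(x)$ is the entropy of $W$ started from $x$.
\end{definition}

\subsection{Results}

The central condition is
\begin{equation}\label{L}\tag{L}
\Eq_\U\big[\xi\,\1_{\{\xi>\gamma\log n\}}\big]\ll h\qquad\text{for every }\gamma>0.
\end{equation}
It implies $h\ll\log n$, since it gives $h\le\gamma\log n+o(h)$ for every $\gamma$.

\begin{theorem}\label{thm:cutoff}
\begin{enumerate}[(a)]
\item If \eqref{L} holds, then for every $\theta\in(0,1)$
\[
\tmix(\theta)=(1+\oP(1))\,\frac{\kappa\log n}{\eps h}.
\]
\item Condition \eqref{L} holds if $\max_xh(x)\ll\log n$. In particular it holds if $\eps\gg1/\log n$.
\end{enumerate}
\end{theorem}

Together with the known case $\eps\asymp1$, this proves Conjectures 7.1 and 7.3 of \cite{BHSS} and answers Open Problem 7.2 there affirmatively. The range $\eps\gg1/\log n$ cannot be enlarged, by \cite[Theorem 1.5]{BHSS}.

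Our main result gives necessary and sufficient conditions. Every subsequence has a further subsequence falling under one of its three cases.

\begin{theorem}\label{thm:class}
\begin{enumerate}[(a)]
\item If $\eps t_G\to\infty$, then $G^*$ has cutoff whp if and only if \eqref{L} holds.
\item If $\eps t_G\asymp1$, put $\zeta=\frac{\xi}{\log n}-\min\big\{\frac{T}{t_G},1\big\}$. Then $G^*$ has cutoff whp if and only if $G$ has cutoff and
\begin{equation}\label{Lin}\tag{Lin}
\max_x\Pq_x(\zeta<-\gamma)\to0\quad\text{and}\quad\Pq_\U(\zeta>\gamma)\to0\qquad\text{for every }\gamma>0.
\end{equation}
In that case $\tmix(\theta)=(1+\oP(1))t_G$ for every $\theta\in(0,1)$.
\item If $\eps t_G\to0$, then $G^*$ has cutoff whp if and only if $G$ has cutoff.
\end{enumerate}
\end{theorem}

Part (c) is \cite[Theorem 1.7(b)]{BHSS} and is included for completeness. Condition \eqref{Lin} says that information accumulates at the constant rate $\log n/t_G$ from a typical vertex, and at least that fast from every vertex. The expanders behind \cite[Theorem 1.5(d),(e)]{BHSS} show that, when $G$ has cutoff, it can hold and it can fail.

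The next corollary is immediate from the two theorems.

\begin{corollary}
If no subsequence of $(G_n)$ has cutoff, then $G^*$ has cutoff whp if and only if \eqref{L} holds. If $G$ is vertex-transitive and $\eps t_G\to\infty$, then $G^*$ has cutoff whp if and only if $h\ll\log n$.
\end{corollary}

In general $h\ll\log n$ is not sufficient. In Section~\ref{sec:example} we exhibit graphs for which cutoff disappears and then reappears as $\eps$ decreases.

Finally, we describe the mixing time whether or not there is cutoff. Let
\[
k=\frac{\log n}{h},
\]
and let $S_j$ be a sum of $j$ independent copies of $\xi$ under $\Pq_\U$. Here and below we omit integer parts.

\begin{theorem}\label{thm:profile}
\begin{enumerate}[(a)]
\item If $h\ll\log n$, then for fixed $u>0$ and $0<\gamma<\min\{u,1\}$,
\[
\PP\big(S_{(u+\gamma)k}\le(1-\gamma)\log n\big)-\oP(1)\ \le\ d\Big(\frac{u\kappa k}{\eps}\Big)\ \le\ \PP\big(S_{(u-\gamma)k}\le(1+\gamma)\log n\big)+\oP(1).
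\]
\item If $\eps t_G\gtrsim1$, then whp $\tmix(1/4)\asymp\frac{\log n}{\eps h}$.
\end{enumerate}
\end{theorem}

We do not determine the order of the cutoff window.

\subsection{Relation to other works}

The closest work is \cite{BHSS}, where the quantities $h(x)$ and $h$ are singled out and the time scale $\log n/(\eps h)$ is predicted. The tree-like approximation of $G^*$, called a quasi-tree, and the spectral gap bound that we use are due to \cite{HSS}. Dubail~\cite{Dub} extended the theorem of \cite{HSS} to mixtures of permuted reversible chains.

Observed at its crossing times, $X$ has transition matrix $Q\eta$, so it resembles the permuted chains of Ben-Hamou and Peres~\cite{BP}. They prove cutoff for a doubly stochastic matrix composed with a uniform permutation, assuming that the positive entries are $n^{-o(1)}$ and that the entropy is $o(\log n/\log\log n)$. Neither assumption is available here, and a matching, unlike a uniform permutation, allows backtracking. Comparing path weights with i.i.d.\ products is a standard device in work on entropic cutoff; see \cite{BS,BCS,BP}.

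We also borrow two ideas for upper bounds. Completing an $L^2$ estimate with the spectral gap, after a short initial period that handles the worst starting point, is the strategy of \cite{BLPS,HSS}. Passing from a random time to a deterministic one by a maximal inequality comes from \cite{BHP}, whose results play this role in \cite{BHSS}.

\subsection{Overview}

The arguments of \cite{BHSS} explore whole balls of $G$, and for that they need control of volume growth. We only follow the trajectories of two walks. We generate them from stacks of moves sampled in advance, as in \cite{Wil}. This gives a second moment bound once the total information exceeds $\log n$. After $j$ crossings the bound loses only a factor $j^4$, which the spectral gap removes in $O(\eps^{-1}\log j)$ steps.

This estimate is averaged over $\eta$, and the main task is to make it hold from all vertices at once. We reveal a polylogarithmic number of long-range edges near the starting vertex, chosen greedily so that the distribution of the exit from the revealed part has small atoms. An operator norm bound shows that the exit is quick. Talagrand's inequality for permutations then gives concentration strong enough for a union bound.

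\subsection{Organisation}

Section~\ref{sec:prelim} contains the deterministic estimates, including Theorem~\ref{thm:cutoff}(b). Section~\ref{sec:tree} studies the limiting tree, and Section~\ref{sec:start} deals with arbitrary starting points. Theorems~\ref{thm:cutoff}(a) and~\ref{thm:profile} are proved in Section~\ref{sec:cutoff}, and Theorem~\ref{thm:class} in Section~\ref{sec:other}. Section~\ref{sec:example} gives the example.

\section{The first long-range edge}\label{sec:prelim}

We always take $n$ large. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\Delta$. We identify $\eta$ with an involution of $V$ and with its permutation matrix. The law of the walk given $\eta$ is $\Pq^\eta_x$, and $\PP_\mu$ is its average over $\eta$ and over $x\sim\mu$.

\subsection{Some preliminary bounds}

Let $\mathsf A$ and $\mathsf D$ be the adjacency and degree matrices of $G$, and let $q_s(x,y)=\Pq_x(T=s,W=y)$. Then
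\begin{equation}\label{eq:Q}
q_s=\eps\big[(\mathsf D+\eps)^{-1}\mathsf A\big]^{s-1}(\mathsf D+\eps)^{-1},\qquad Q=\sum_{s\ge1}q_s=\eps(\mathsf D-\mathsf A+\eps)^{-1}.
\end{equation}
Hence $Q$ is symmetric and doubly stochastic. Each step of $X$ is a crossing with conditional probability in $[\eps/(\Delta+1),\eps]$. The expected number of visits to $y$ before time $T$ is $Q(x,y)(\deg y+\eps)/\eps$. Therefore
\begin{equation}\label{eq:T}
\Eq_\U[T]=(\kappa+\eps)/\eps,\qquad \Eq_x[T]\le C/\eps,\qquad\Eq_x[T^2]\le C/\eps^2.
\end{equation}
Moreover $1/(\Delta n)\le\pi(x)\le\Delta/n$. Since $P\ge P_G/(1+\eps)$ and $\pi\ge\pi_G/(1+\eps)$, we have
\begin{equation}\label{eq:compare}
P^t\ge(1+\eps)^{-t}P_G^t,\qquad|d(t)-d^G(t)|\le\eps(t+1).
\end{equation}
Set $\delta=\max\{\sqrt{8\eps},1/\log n\}$, which tends to $0$.

\begin{lemma}\label{lem:basic}
For all $x,y\in V$ we have $Q(x,y)\le\max\{\sqrt{8\eps},2/n\}\le\delta$ and
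\[
\log(1/\delta)\le h(x)\le\min\{\log n,C/\eps\},\qquad\Eq_x\big[\xi^2\1_{\{\xi>2\log n\}}\big]\le C(\log n)^2/n.
\]
In particular $\max\{1,c\eps\log n\}\le k\ll\log n$.
\end{lemma}

\begin{proof}
Let $g=Q(x,\cdot)$ and $m=\max g$, and suppose $m>2/n$. By \eqref{eq:Q},
\[
\sum_{yz\in E(G)}(g(y)-g(z))^2\le\langle g,(\mathsf D-\mathsf A+\eps)g\rangle=\eps g(x)\le\eps m.
\]
The set $\{g<m/2\}$ is non-empty and its complement has at most $2/m$ vertices. So it is joined to a maximiser of $g$ by a path with at most $2/m$ edges. By Cauchy--Schwarz the sum above is at least $m^3/8$, whence $m\le\sqrt{8\eps}$. This also gives the lower bound on $h(x)$.

The probability of the trajectory up to time $T$ is at most $Q(x,W)$ and at least $\eps(\Delta+1)^{-T}$, so $h(x)\le C/\eps$. The remaining bounds hold because $W$ takes at most $n$ values, which gives $h(x)\le\log n$ and $\Pq_x(\xi>u)\le ne^{-u}$.
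\end{proof}

\subsection{Tails of the information}

\begin{proposition}\label{pro:tail}
Let $h_*=\max_xh(x)$. Then $\Eq_x[\xi^2]\le Ch_*h(x)$ for every $x$.
\end{proposition}

\begin{proof}
Let $a=2h_*$ and $B(x)=\{y:Q(x,y)>e^{-a}\}$, so that $|B(x)|\le e^a$. The Markov property gives $Q(y,x)\le Q(x,x)$. Hence $Q(x,x)\ge e^{-h(x)}$ and $x\in B(x)$.

Fix $x$, write $B=B(x)$, and for $y,z\in B$ let $Q_B(y,z)=\Pq_y(W=z,\ X_0,\dots,X_{T-1}\in B)$. This matrix is given by \eqref{eq:Q} with $\mathsf A$ and $\mathsf D$ restricted to $B$, so it is symmetric. Stopping the walk from $y\in B$ when it leaves $B$ gives $Q(y,x)\le Q_B(y,x)+e^{-a}$. By symmetry,
\[
\Pq_x(X\text{ leaves }B\text{ before }T)=1-\sum_{y\in B}Q_B(x,y)\le\sum_y\min\{Q(x,y),e^{-a}\}=\Eq_x\min\{1,e^{\xi-a}\}\le\frac{h(x)}{a}.
\]
The last step uses that $\xi\ge1$ and that $e^u/u$ increases on $[1,\infty)$.

Now put $x_0=x$, and let $x_{i+1}$ be the vertex at which the walk, continued from $x_i$, leaves $B(x_i)$, provided this happens before $T$. Let $R$ be the last index for which $x_R$ is defined. The bound above gives $\Pq_x(R\ge m)\le2^{-m}h(x)/h_*$ for $m\ge1$.

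There are at most $(\Delta e^a)^i$ possible values of $x_i$, and $W\in B(x_R)$. So on $\{R<m\}$ the vertex $W$ lies in a deterministic set of size at most $e^{bm}$, where $b=a+\log(2\Delta)\le Ch_*$. Consequently
\[
\Pq_x(\xi>2bm)\le\Pq_x(R\ge m)+e^{-bm}\le2^{1-m}h(x)/h_*,
\]
because $e^{-bm}\le2^{-m}/h_*$ and $h(x)\ge1$. Therefore
\[
\Eq_x[\xi^2]\le2bh(x)+\sum_{m\ge1}(2b(m+1))^2\,\Pq_x(\xi>2bm)\le Ch_*h(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}(b)]
The left side of \eqref{L} is at most $\Eq_\U[\xi^2]/(\gamma\log n)\le Ch_*h/(\gamma\log n)$. Also $h_*\le C/\eps$ by Lemma~\ref{lem:basic}.
\end{proof}

\subsection{From crossings to mixing}

Let $0=\tau_0<\tau_1<\cdots$ be the successive crossing times, and put
\[
Z_i=X_{\tau_i},\quad W_i=X_{\tau_i-1},\quad T_i=\tau_i-\tau_{i-1},\quad\xi_i=-\log Q(Z_{i-1},W_i),\quad I_j=\xi_1+\dots+\xi_j.
\]
The \emph{$j$-skeleton} of the walk is $(Z_0,(T_i,W_i,Z_i)_{i\le j})$. Given the past, $(T_i,W_i)$ takes the value $(s,w)$ with probability $q_s(Z_{i-1},w)$, and $Z_i=\eta(W_i)$. Under $\Pq^\eta_\U$ every $W_i$ and every $Z_i$ is uniform.

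\begin{lemma}\label{lem:lower}
Given $\eta,x,j$ and $L$, there is a set $B_x$ of size at most $je^L$ which $\Pq^\eta_x$-a.s.\ contains $W_i$ whenever $i\le j$ and $I_i\le L$. Moreover, for every $t$,
\[
d_x(t)\ge\Pq^\eta_x(\tau_j>t,\ I_j\le L)-\Delta je^L/n.
\]
\end{lemma}

\begin{proof}
A sequence $(W_1,\dots,W_i)$ has probability $e^{-I_i}$, so at most $e^L$ such sequences have $I_i\le L$. This gives $B_x$. The first crossing after time $t$ starts from a vertex with law $P^tQ(x,\cdot)$. On the event in question this vertex is in $B_x$. So the event has probability at most $d_x(t)+\pi Q(B_x)$.
\end{proof}

Let $\lambda_*$ be the largest modulus of a non-trivial eigenvalue of $P$. By \cite[Theorem 6.1]{HSS}, when the long-range edges have weight $1$, the quantity $1-\lambda_*$ is whp bounded below by a positive constant depending on $\Delta$. Lowering their weight to $\eps$ multiplies each of the forms $\sum_{xy}\mathrm{weight}(xy)(f(x)\pm f(y))^2$ by at least $\eps$, and it decreases the weights of the vertices. By the variational formulas for the second and the smallest eigenvalue we get, as in \cite[Lemma 4.4]{BHSS},
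\begin{equation}\label{eq:gap}
\lambda_*\le1-c\eps\qquad\text{whp}.
\end{equation}

For a measure $\sigma$ on $V$ and $M\ge1$, let $\ex_M(\sigma)=\sum_z(\sigma(z)-M/n)^+$.

\begin{lemma}\label{lem:upper}
Suppose $\lambda_*\le\lambda<1$ and $r\ge2/(1-\lambda)$.
\begin{enumerate}[(i)]
\item For $B\subseteq V$, the function $f_B=\sup_{u\ge r}|P^u(\cdot,B)-\pi(B)|$ satisfies $\|f_B\|_{L^2(\pi)}\le2\lambda^r$.
\item For all $y,j,t,M$ we have $d_y(t+r)\le1-g_\eta(y)+C\sqrt M\lambda^r$, where
\begin{equation}\label{eq:g}
g_\eta(y)=\sum_z\min\big\{\Pq^\eta_y(\tau_j\le t,\,Z_j=z),\,M/n\big\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f=\1_B-\pi(B)$. Telescoping gives $f_B\le\sum_{v\ge r}|P^v(I-P^2)f|$. For $v\ge r$ the function $s^v(1-s^2)$ increases on $[0,\lambda]$. Hence $\|f_B\|_{L^2(\pi)}\le(1-\lambda^2)\sum_{v\ge r}\lambda^v\le2\lambda^r$.

(ii) Let $\sigma(z)$ be the summand in \eqref{eq:g}. By independent thinning at time $\tau_j$ we find an event contained in $\{\tau_j\le t\}$ on which $Z_j$ has sub-probability law $\sigma$. The strong Markov property gives
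\[
P^{t+r}(y,B)-\pi(B)\le1-g_\eta(y)+\sum_z\sigma(z)f_B(z).
\]
Since $\sigma\le\Delta M\pi$, the last sum is at most $\sqrt{\Delta M}\,\|f_B\|_{L^2(\pi)}$ by Cauchy--Schwarz.
\end{proof}

\section{Limiting tree}\label{sec:tree}

In this section $A$ is a fixed constant, $1\le j\le Ak$, and $\mu$ is an arbitrary distribution on $V$. Note that $j\ll\log n$ and $jh\le A\log n$. All error terms are uniform in $j$ and $\mu$.

\subsection{Construction and coupling}

\begin{definition}
Take copies of $V$ indexed by $b=0,1,\dots$. A \emph{point} is a pair $(b,y)$, and $y$ is its \emph{label}. Choose independent \emph{roots} $u_0\sim\mu$ and $u_b\sim\U$ for $b\ge1$. A \emph{stack} in copy $b$ is a Markov chain $Y^b_0=u_b$, $(T^b_r,Y^b_r)_{r\ge1}$, which goes from $Y^b_{r-1}=y$ to $(T^b_r,Y^b_r)=(s,y')$ with probability $q_s(y,y')$. Each of two walkers has its own stack in every copy, and the stacks are independent given the roots.

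The first walker starts at $(0,u_0)$. Its $r$th \emph{move} in copy $b$ lasts time $T^b_r$ and takes it to $(b,Y^b_r)$. If this point carries a \emph{link}, the walker crosses it. Otherwise we link the point to $(b',u_{b'})$, where $b'$ is the first unused copy, and the walker crosses the new link. It makes $j$ moves. The second walker then starts at $(0,u_0)$ and makes $j$ moves in the same way, using its own stacks and keeping all existing links.
\end{definition}

The links join the copies into a tree. So a walker first enters a copy at its root, and it re-enters a copy at the point where it last left. Its $r$th move in copy $b$ thus starts at $(b,Y^b_{r-1})$. Recording labels and durations, each walker produces a $j$-skeleton. Unless we say otherwise, the notation refers to the first walker.

Let $\mathcal C$ be the event that two different copies among $0,\dots,2j$ share a label, counting the entries with $r\le j$ of both stacks. In a copy $b\ge1$ each such label is uniform, since $Q$ is doubly stochastic, and it is independent of the other copies. Hence
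\begin{equation}\label{eq:C}
\PP(\mathcal C)\le Cj^4/n.
\end{equation}

\begin{lemma}\label{lem:coupling}
Sample $\eta$ and $y\sim\mu$, and run two conditionally independent walks on $G^*$ from $y$. Their $j$-skeletons can be coupled with those of the two walkers so that they agree outside $\mathcal C$.
\end{lemma}

\begin{proof}
Outside $\mathcal C$, distinct visited points have distinct labels. So the skeletons determine the trajectories on the tree, and the links form a partial matching of $V$, say with $m$ edges. Let $w$ be the product of $\mu(Z_0)$ and all the factors $q_{T_i}(Z_{i-1},W_i)$ of both skeletons. The probability that this pair of skeletons occurs and $\mathcal C$ fails is at most $wn^{-m}$. Its probability on $G^*$ is $w/[(n-1)(n-3)\cdots(n-2m+1)]$, which is at least as large.
\end{proof}

\begin{lemma}\label{lem:return}
Given its stack in copy $b$, the probability that the first walker returns to copy $b$ at least $r$ times is at most $(2\delta)^r$.
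\end{lemma}

\begin{proof}
After a move in $b$ the walker is at distance $1$ from $b$ in the tree of copies. In any other copy, exactly one point carries the link leading towards $b$. Given the past and the stack of $b$, the next move ends at that point with probability at most $\delta$, and otherwise the distance increases. By comparison with a biased walk on $\mathbb Z$, each return has conditional probability at most $\delta/(1-\delta)\le2\delta$.
\end{proof}

\subsection{Time and information}

Let $\xi^b_r=-\log Q(Y^b_{r-1},Y^b_r)$. Its mean is $h$ for $b\ge1$, and at most $\log n$ for $b=0$. Define
\[
\til\tau_j=\sum_{b<j}T^b_1,\qquad\til I_j=\sum_{b<j}\xi^b_1.
\]
The pairs $(T^b_1,\xi^b_1)$ are independent. They have the law of $(T,\xi)$ under $\Pq_\mu$ for $b=0$, and under $\Pq_\U$ for $b\ge1$. For $\mu=\U$ the sum $\til I_j$ is distributed as $S_j$.

\begin{proposition}\label{pro:iid}
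In the coupling of Lemma~\ref{lem:coupling}, the walk on $G^*$ satisfies
\[
I_j=\til I_j+\oP(\log n),\qquad\tau_j=\til\tau_j+\oP(j/\eps).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:C} we may work on the tree. Let $m_b$ be the number of moves made in copy $b$. Then $\sum_{b<j}m_b=j$, so Lemma~\ref{lem:return} gives
\[
\EE\,\#\{b<j:m_b=0\}=\EE\sum_{b<j}(m_b-1)^+\le4\delta j.
\]
We have $m_0\ge1$, and the event $\{m_b=0\}$ is determined by the stacks of the copies $0,\dots,b-1$. Hence
\begin{equation}\label{eq:unused}
\EE\sum_{b<j}\xi^b_1\1_{\{m_b=0\}}\le4\delta jh.
\end{equation}
By Lemma~\ref{lem:return} again,
\[
\EE\sum_{b<j}\sum_{r=2}^{m_b}\xi^b_r\le\sum_{b<j}\sum_{r\ge2}(2\delta)^{r-1}\EE[\xi^b_r]\le4\delta(\log n+jh).
\]
Together these give $\EE|I_j-\til I_j|\ll\log n$. The same computation with \eqref{eq:T} gives $\EE|\tau_j-\til\tau_j|\le C\delta j/\eps$.
\end{proof}

The next result says that the walk is spread out as soon as its information exceeds $\log n$.

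\begin{proposition}\label{pro:spread}
Fix $\gamma>0$. Uniformly over $M\ge1$ and over sets $E$ of $j$-skeletons,
\[
\EE\sum_y\mu(y)\,\ex_M\big(\Pq^\eta_y(E,\,Z_j=\cdot\,)\big)\le\PP_\mu\big(E,\ I_j<(1+\gamma)\log n\big)+\frac{Cj^4}{M}+o(1).
\]
\end{proposition}

\begin{proof}
Let $\widehat Q=\sum_{r\ge1}2^{-r}Q^r$, which is a stochastic matrix. Let $0=b_0,\dots,b_m$ be the path in the tree of copies from $0$ to the copy in which the first walker ends. Let $(b_i,w_i)$ be the point linked to $b_{i+1}$, and set
\[
\Pi=\prod_{i<m}\widehat Q(u_{b_i},w_i).
\]
We first show that $\Pi$ controls the probability of a collision. For the second walker to end at the same point, there must be $r_0,\dots,r_{m-1}\ge1$ with $\sum r_i\le j$ such that the $r_i$th entry of its stack in copy $b_i$ is $w_i$. Given the roots and the first walker's stacks, this has probability at most
\begin{equation}\label{eq:collide}
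\sum_{r_0+\dots+r_{m-1}\le j}\ \prod_{i<m}Q^{r_i}(u_{b_i},w_i)\le2^j\Pi.
\end{equation}

Next we bound $\Pi$. Call $b<j$ \emph{clean} if $m_b\ge1$, $Y^b_1\ne Y^b_0$, and the first walker does not return to $b$. A clean copy is one of the $b_i$ with $i<m$, and then $w_i=Y^b_1$. Since $\widehat Q\le1$,
\[
-\log\Pi\ \ge\ \til I_j-\sum_{b<j}\xi^b_1\1_{\{b\text{ not clean}\}}-\sum_{b<j}\Big(\log\frac{\widehat Q(Y^b_0,Y^b_1)}{Q(Y^b_0,Y^b_1)}\Big)^+.
\]
The ratio in the last sum has mean at most $1$, so that sum has mean at most $j$. By \eqref{eq:unused}, Lemma~\ref{lem:return} and the inequality $p\log(1/p)\le1$, the other sum has mean at most $4\delta jh+2\delta(\log n+jh)+j$. With Proposition~\ref{pro:iid} we obtain
\begin{equation}\label{eq:Pi}
-\log(2^j\Pi)\ge I_j-\oP(\log n).
\end{equation}

Outside $\mathcal C$ the first skeleton determines $\Pi$. Let $\mathcal G$ be the set of skeletons which arise outside $\mathcal C$ and have $2^j\Pi\le1/n$. Lemma~\ref{lem:coupling} and \eqref{eq:Pi} give $\PP_\mu(\mathcal G^c,\ I_j\ge(1+\gamma)\log n)=o(1)$. Lemma~\ref{lem:coupling}, \eqref{eq:C} and \eqref{eq:collide} give
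\[
\EE\sum_y\mu(y)\sum_z\Pq^\eta_y(\mathcal G,\,Z_j=z)^2\le\PP(\mathcal C)+\frac1n\le\frac{Cj^4}{n}.
\]
Finally, the inequality $(a-b)^+\le a^2/b$ shows that
\[
\big(\Pq^\eta_y(E,\,Z_j=z)-M/n\big)^+\le\Pq^\eta_y(E\cap\mathcal G^c,\,Z_j=z)+\frac nM\,\Pq^\eta_y(\mathcal G,\,Z_j=z)^2.
\]
Summing over $z$ and averaging completes the proof.
\end{proof}

\section{Starting from an arbitrary vertex}\label{sec:start}

For a partial matching $F$, let $V(F)$ be the set of vertices that it covers.

\subsection{Concentration}

We use Talagrand's inequality for permutations \cite[Theorem 5.1]{Tal}. For a set $\mathcal A$ of permutations of a finite set, let
\[
\rho(\sigma,\mathcal A)=\sup_{\alpha\ge0,\ \|\alpha\|_2\le1}\ \min_{\sigma'\in\mathcal A}\ \sum_i\alpha_i\1_{\{\sigma(i)\ne\sigma'(i)\}}.
\]
If $\sigma$ is uniform, then $\PP(\sigma\in\mathcal A)\,\PP(\rho(\sigma,\mathcal A)\ge u)\le e^{-u^2/16}$ for all $u\ge0$.

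\begin{lemma}\label{lem:conc}
Let $F$ be a partial matching and let $j\le\log n$. Let $\nu$ be a measure on $V$ of mass at most $1$ with $\max\nu\le(\log n)^{-4}$. Suppose that $\Psi$ takes values in $[0,1]$ and that for all perfect matchings $\eta,\eta'\supseteq F$
\begin{equation}\label{eq:lip}
|\Psi(\eta)-\Psi(\eta')|\le\sum_{i=0}^j\nu(\eta Q)^i\big(\{v:\eta(v)\ne\eta'(v)\}\big).
\end{equation}
Then for every $\theta>0$ and $n\ge n_0(\theta)$, conditionally on $F\subseteq\eta$, the variable $\Psi$ is within $\theta$ of its conditional mean with probability at least $1-n^{-2}$.
\end{lemma}

The right side of \eqref{eq:lip} has a simple meaning. Consider a walk whose first crossing starts from a vertex with sub-probability law $\nu$. The sum bounds the probability that one of its first $j+1$ crossings uses an edge of $\eta\setminus\eta'$. Off this event the walks for $\eta$ and $\eta'$ can be coupled to agree, and this is how we shall verify \eqref{eq:lip}.

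\begin{proof}
For $e\in\eta$ let $\alpha_e=\sum_{i=0}^j\sum_{v\in e}\nu(\eta Q)^i(v)$. As $\eta Q$ is doubly stochastic, $\alpha_e\le2(j+1)(\log n)^{-4}$ and $\sum_e\alpha_e\le j+1$. So $\sum_e\alpha_e^2\le8(\log n)^{-2}$.

Generate $\eta\setminus F$ by pairing the positions $2i-1$ and $2i$ of a uniform ordering $\sigma$ of $V\setminus V(F)$. Give the weight $\alpha_e$ to both positions that form $e$. If $e\notin\eta'$, then any ordering that generates $\eta'$ differs from $\sigma$ at one of these positions. By \eqref{eq:lip}, every non-empty $\mathcal A$ therefore contains an ordering whose matching $\eta'$ satisfies
\[
|\Psi(\eta)-\Psi(\eta')|\le4\rho(\sigma,\mathcal A)/\log n.
\]
Take $\mathcal A=\{\Psi\le m\}$ and $\mathcal A=\{\Psi\ge m\}$, where $m$ is a median. This gives $\PP(|\Psi-m|\ge u)\le4\exp(-u^2(\log n)^2/256)$. In particular the mean is within $O(1/\log n)$ of $m$, and the lemma follows.
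\end{proof}

\begin{lemma}\label{lem:switch}
Let $j\le\log n$ and let $g_\eta$ be as in \eqref{eq:g}. Uniformly over partial matchings $F$ with $|F|\le(\log n)^5$ and over $w\notin V(F)$,
\[
\EE\big[g_\eta(\eta(w))\,\big|\,F\subseteq\eta\big]=\EE\big[\U(g_\eta)\big]+o(1).
\]
\end{lemma}

\begin{proof}
Let $S=V(F)\cup\{w\}$. Take $z$ uniform in $V\setminus S$ and an independent uniform perfect matching $\eta'$. Build $\eta$ from $F$, the edge $wz$, the edges of $\eta'$ that avoid $S\cup\{z\}$, and a uniform matching of the remaining vertices. Given $z$, the law of $\eta$ is invariant under permutations of $V\setminus(S\cup\{z\})$. So $\eta$ is uniform among the matchings that contain $F$, and $\eta(w)=z$.

By coupling the two walks, $|g_\eta(z)-g_{\eta'}(z)|$ is at most the $\Pq^{\eta'}_z$-probability that one of the first $j$ crossed edges meets $S\cup\{z\}$. In averaging this probability, and in averaging $g_{\eta'}(z)$, we may take $z$ uniform on $V$ at a cost of $|S|/n$. Then all $W_i$ and $Z_i$ are uniform, so $S$ is met with probability at most $2j|S|/n$.

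It remains to bound the probability of crossing the edge at $z$. On the tree, this requires a move ending at $(0,u_0)$. Either that is the first move, or the walker returns to copy $0$. By Lemmas~\ref{lem:coupling} and~\ref{lem:return} the probability is at most $3\delta+Cj^4/n$.
\end{proof}

\subsection{Exploration}

Let
\[
K=2\Big\lceil\frac{9\log\log n}{\log(1/\delta)}\Big\rceil,\qquad N=(\log n)^5.
\]
If $\eps\le(\log n)^{-1/2}$ then $K\le C$. Otherwise $K\le C\log\log n$ and $k\ge c\sqrt{\log n}$. In both cases
\begin{equation}\label{eq:K}
K\le C\log(2k).
\end{equation}

Fix $x\in V$. For $F\subseteq\eta$, let $J$ be the first index $i$ with $W_i\notin V(F)$, and let
\[
\nu_F(w)=\Pq^\eta_x(J\le K,\ W_J=w).
\]
This measure depends on $\eta$ only through $F$. Start with $F=\emptyset$. As long as some $w$ has $\nu_F(w)>(\log n)^{-4}$, take the first such $w$ in a fixed order, reveal $\eta(w)$, and add this edge to $F$. Call the final set $F_x$.

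Every chosen $w$ satisfies $\sum_{i\le K}\Pq^\eta_x(W_i=w)>(\log n)^{-4}$. Hence $|F_x|\le K(\log n)^4\le N$. By construction $\max\nu_{F_x}\le(\log n)^{-4}$. Given $F_x$, the matching $\eta$ is uniform among those containing $F_x$.

\begin{lemma}\label{lem:exit}
With high probability, for every $x$ the measure $\nu_{F_x}$ has mass at least $1-2(\log n)^{-1/2}$.
\end{lemma}

\begin{proof}
Fix $x$ and write $F=F_x$. Let $w_1,w_2,\dots$ be the chosen vertices and $z_i=\eta(w_i)$. Call $i$ \emph{exceptional} if $Q^2(z_l,z_i)>\delta/N$ for some $l<i$. Given the past, $z_i$ is uniform on at least $n-2N$ vertices, and at most $N^2/\delta$ of them make $i$ exceptional. So the probability of two exceptional indices is at most $(\log n)^{C}/n^2$. By a union bound, whp there is at most one exceptional index for every $x$. Assume this.

For $S\subseteq V$ let $\1_S$ denote the coordinate projection, and let $\|\cdot\|$ be the $\ell^2$ operator norm. Let $S$ be the set of the $z_i$ with $i$ not exceptional. The symmetric matrix $\1_SQ^2\1_S$ has diagonal entries at most $\delta$ and other entries at most $\delta/N$. Its row sums are thus at most $2\delta$, so $\|\1_SQ\|\le\sqrt{2\delta}$. A single vertex $z$ has $\|\1_{\{z\}}Q\|\le\sqrt\delta$. Therefore the set $\mathcal Z$ of all the $z_i$ satisfies $\|\1_{\mathcal Z}Q\|\le3\sqrt\delta$.

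The adjacency matrix of $F$ is $\eta_F=\eta\1_{\mathcal Z}+\1_{\mathcal Z}\eta$. Hence $\|Q\eta_FQ\|\le6\sqrt\delta\le\delta^{1/3}$. Since $K$ is even,
\[
\Pq^\eta_x(J>K)=\sum_{y\in V(F)}(Q\eta_F)^K(x,y)\le\sqrt{2N}\,\|Q\eta_FQ\|^{K/2}\le\sqrt{2N}\,\delta^{K/6}\le\sqrt{2N}\,(\log n)^{-3}.\qedhere
\]
\end{proof}

\section{Proof of cutoff}\label{sec:cutoff}

\subsection{Upper bounding the mixing time}

\begin{proposition}\label{pro:upper}
Fix $A,\gamma>0$. Let $1\le j\le Ak$, $M\ge1$, $\lambda<1$ and $s,t,r$ be deterministic and possibly depend on $n$. Suppose that $\lambda_*\le\lambda$ whp and that $r\ge2/(1-\lambda)$. Put
\[
p=\PP_\U\big(\tau_j\le t,\ I_j\ge(1+\gamma)\log n\big),\qquad p'=\min_{\eta,x}\Pq^\eta_x(\tau_K\le s).
\]
Then
\[
1-d(s+t+r)\ge pp'-Cj^4/M-C\sqrt M\lambda^r-\oP(1).
\]
\end{proposition}

\begin{proof}
Fix $x$, condition on $F=F_x$, and let $g_\eta$ be as in \eqref{eq:g}. Define
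\[
\nu(w)=\Pq^\eta_x(J\le K,\ \tau_J\le s,\ W_J=w),\qquad\Psi(\eta)=\sum_w\nu(w)\,g_\eta(\eta(w)).
\]
The measure $\nu$ is determined by $F$ and is dominated by $\nu_F$. We apply the strong Markov property at $\tau_J$, use that $d_y(\cdot)$ is non-increasing, and then use Lemma~\ref{lem:upper}(ii). On the event $\lambda_*\le\lambda$ this gives
\[
1-d_x(s+t+r)\ge\sum_w\nu(w)\big(1-d_{\eta(w)}(t+r)\big)\ge\Psi(\eta)-C\sqrt M\lambda^r.
\]
Proposition~\ref{pro:spread} with $\mu=\U$ and $E=\{\tau_j\le t\}$ gives $\EE[\U(g_\eta)]\ge p-Cj^4/M-o(1)$. By Lemma~\ref{lem:switch}, the conditional mean of $\Psi$ is therefore at least $\nu(V)p-Cj^4/M-o(1)$.

The quantity $g_\eta(y)$ is a $1$-Lipschitz function, in total variation, of the law of the $j$-skeleton from $y$. So $\Psi$ satisfies \eqref{eq:lip}. By Lemma~\ref{lem:conc} and a union bound, $\Psi$ is within $\oP(1)$ of its conditional mean for all $x$ simultaneously. Finally, Lemma~\ref{lem:exit} shows that whp $\nu(V)\ge p'-o(1)$ for all $x$.
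\end{proof}

\begin{corollary}\label{cor:upper}
Whp $\tmix(1/4)\le Ck/\eps$.
\end{corollary}

\begin{proof}
Let $A$ be a large constant. Take $j=\lceil Ak\rceil$, $M=Aj^4$, $s=t=r=A^2k/\eps$, $\gamma=1$, and $\lambda=1-c\eps$ as in \eqref{eq:gap}. Lemma~\ref{lem:basic} gives $\Eq_\U[\xi^2]\le3h\log n$, so $\PP(S_j<3\log n)\le12/A$ by Chebyshev's inequality. By Proposition~\ref{pro:iid}, \eqref{eq:T}, \eqref{eq:K} and Markov's inequality, both $p$ and $p'$ are at least $1-C/A-o(1)$. Also $\sqrt M\lambda^r\le\sqrt A(2Ak)^2e^{-cA^2k}\le C/A$. Hence $d(3A^2k/\eps)\le C/A+\oP(1)$.
\end{proof}

\subsection{Lower bounding the mixing time}

\begin{lemma}\label{lem:order}
If $k\ge4$, then $\tmix(1/2)\ge k/(80\eps)$ for every $\eta$.
\end{lemma}

\begin{proof}
Let $j=\lfloor k/4\rfloor\ge k/8$ and $t=j/(10\eps)$. Under $\Pq^\eta_\U$ the mean of $I_j$ is $jh\le\frac14\log n$, and the expected number of crossings by time $t$ is at most $j/10$. By Markov's inequality, $\Pq^\eta_\U(\tau_j>t,\ I_j\le0.9\log n)\ge0.6$. Now average Lemma~\ref{lem:lower} over $x$.
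\end{proof}

\subsection{Proof of Theorems~\ref{thm:profile} and~\ref{thm:cutoff}(a)}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
(a) Here $k\to\infty$. For $j\asymp k$, Proposition~\ref{pro:iid}, \eqref{eq:T} and Chebyshev's inequality show that $\tau_j=(1+\oP(1))j\kappa/\eps$ under $\PP_\U$.

For the upper bound, apply Proposition~\ref{pro:upper} with $\gamma/2$ in place of $\gamma$ and with
\[
j=(u-\gamma)k,\qquad t=(u-\gamma/2)\kappa k/\eps,\qquad s=r=\sqrt k/\eps,\qquad M=k^5,\qquad\lambda=1-c\eps.
\]
Then $p'\to1$ by \eqref{eq:K}, and $p\ge\PP(S_j>(1+\gamma)\log n)-o(1)$ by Proposition~\ref{pro:iid}. The error terms tend to $0$, and $s+t+r\le u\kappa k/\eps$.

For the lower bound, let $j=(u+\gamma)k$ and
\[
\Psi(\eta)=\Pq^\eta_\U\big(\tau_j>u\kappa k/\eps,\ I_j\le(1-\gamma/2)\log n\big).
\]
Proposition~\ref{pro:iid} gives $\EE[\Psi]\ge\PP(S_j\le(1-\gamma)\log n)-o(1)$. Lemma~\ref{lem:conc} with $F=\emptyset$ and $\nu=\U$ gives $\Psi=\EE[\Psi]+\oP(1)$. By Lemma~\ref{lem:lower}, $d(u\kappa k/\eps)\ge\Psi-o(1)$.

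(b) The upper bound is Corollary~\ref{cor:upper}, and for $k\ge4$ the lower bound is Lemma~\ref{lem:order}. Suppose $k<4$. Submultiplicativity \cite[Section 4.4]{LP} gives $d^G(4t)\le(2d^G(t))^4$, so $d^G(t)>1/3$ whenever $t<t_G/4$. By \eqref{eq:compare}, $\tmix(1/4)\gtrsim\min\{t_G,1/\eps\}\gtrsim k/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}(a)]
Fix $u,\beta>0$, and split each summand of $S_{uk}$ according to whether it exceeds $\beta\log n$. By \eqref{L}, the large summands have total mean $o(kh)=o(\log n)$. The sum of the others has variance at most $ukh\beta\log n=u\beta(\log n)^2$. As $\beta$ is arbitrary, $S_{uk}/\log n\to u$ in probability. By Theorem~\ref{thm:profile}(a), $d(u\kappa k/\eps)$ then tends in probability to $1$ for $u<1$ and to $0$ for $u>1$.
\end{proof}

\section{Completing the picture}\label{sec:other}

In this section we prove Theorem~\ref{thm:class}. Constants may now depend on the sequences $(G_n)$ and $(\eps_n)$ and on fixed parameters. Part (c) follows from \eqref{eq:compare}, because $\tmix^G(\theta)\lesssim t_G$ for each $\theta$.

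\subsection{Comparison with the original graph}

The matrices $P$ and $P_G$ are similar to $(\mathsf D+\eps)^{-1/2}(\mathsf A+\eps\eta)(\mathsf D+\eps)^{-1/2}$ and $\mathsf D^{-1/2}\mathsf A\mathsf D^{-1/2}$ respectively. These symmetric matrices differ by at most $2\eps$ in norm, so
\begin{equation}\label{eq:weyl}
|\lambda_*-\lambda_*^G|\le2\eps\qquad\text{for every }\eta.
\end{equation}
We also recall that $d(t)\ge\lambda_*^t/2$ for any reversible chain \cite[Section 12.2]{LP}. Thus cutoff at a time $t^*\to\infty$ implies $(1-\lambda_*)t^*\to\infty$. All our mixing times diverge, since the degrees are bounded.

\begin{lemma}\label{lem:transfer}
Suppose that, for a deterministic sequence of matchings, $G^*$ has cutoff at a time $t^*\lesssim1/\eps$. Then $G$ has cutoff and $t_G/t^*\to1$.
\end{lemma}

\begin{proof}
Fix $\gamma\in(0,1)$. By \eqref{eq:compare} we have $P_G^t\le CP^t$ for $t\le2t^*$. At time $t=(1-\gamma)t^*$ there are $x$ and $B$ with $|B|\ll n$ and $P^t(x,B^c)\to0$. Then also $P_G^t(x,B^c)\to0$, so $d^G(t)\to1$.

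At time $t=(1+\gamma)t^*$, each $P_G^t(x,\cdot)$ is the sum of a measure bounded by $C\pi_G$ and a measure of mass at most $Cd(t)=o(1)$. By \eqref{eq:weyl} we have $(1-\lambda^G_*)t^*\to\infty$. Contraction in $L^2(\pi_G)$ over a further $\gamma t^*$ steps gives $d^G((1+2\gamma)t^*)\to0$.
\end{proof}

If $G^*$ has cutoff whp, a diagonal argument gives sets $\Omega_n$ of matchings, of probability tending to $1$, such that every sequence $\eta_n\in\Omega_n$ has cutoff. Lemma~\ref{lem:transfer} and Corollary~\ref{cor:upper} therefore give the following.
\begin{equation}\label{eq:transfer}
\begin{gathered}
\text{If $G^*$ has cutoff whp and $k\lesssim1$, then $G$ has cutoff, $t_G\lesssim1/\eps$,}\\
\text{and $\tmix(\theta)=(1+\oP(1))t_G$ for every $\theta$.}
\end{gathered}
\end{equation}

\subsection{Larger weights}

\begin{proof}[Proof of Theorem~\ref{thm:class}(a)]
Sufficiency is Theorem~\ref{thm:cutoff}(a). Suppose that $G^*$ has cutoff whp. Since $\eps t_G\to\infty$, applying \eqref{eq:transfer} along subsequences shows that $k\to\infty$.

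If \eqref{L} fails, then along a subsequence $\Eq_\U[\xi\1_{\{\xi>\beta\log n\}}]\ge ch$ for some $\beta>0$. By Lemma~\ref{lem:basic}, values of $\xi$ above $2\log n$ contribute $o(1)$. So $\Pq_\U(\xi>\beta\log n)\ge c/(3k)$.

Fix $u\in(0,1)$. By the Poisson limit for binomial variables, with probability bounded away from $0$ at least $2/\beta$ summands of $S_{uk/2}$ exceed $\beta\log n$. Theorem~\ref{thm:profile}(a) with $\gamma=u/2$ then gives a $\theta\in(0,1/2)$ such that whp $\tmix(1-\theta)\le u\kappa k/\eps$. On the other hand $\tmix(\theta)\ge k/(80\eps)$ by Lemma~\ref{lem:order}. For $u<1/(160\Delta)$ this contradicts cutoff.
\end{proof}

\subsection{Critical weights}

Assume from now on that $\eps t_G\asymp1$. By \eqref{eq:Q},
\[
Q\ge\frac{\eps}{\Delta+1}\sum_{s=t_G}^{2t_G}(1+\eps)^{-s}P_G^s.
\]
Thus $Q(x,\cdot)$ gives mass at least $c$ to the complement of any set of size at most $\sqrt n$. It follows that $\Pq_x(\xi\ge\frac12\log n)\ge c$. Hence $k\lesssim1$, and $K\lesssim1$ by \eqref{eq:K}.

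Whenever $G$ has cutoff, \eqref{eq:weyl} shows that $\lambda:=\lambda_*^G+2\eps$ satisfies
\begin{equation}\label{eq:lambda}
\lambda_*\le\lambda\ \text{ for every }\eta,\qquad(1-\lambda)t_G\to\infty.
\end{equation}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:class}(b)]
Suppose that $G^*$ has cutoff whp. By \eqref{eq:transfer}, $G$ has cutoff and the cutoff time of $G^*$ is $t_G$.

Let $\mu=\mu_n$ be any sequence of starting distributions. The pair $(T/t_G,\xi/\log n)$ is tight. Pass to a subsequence along which it converges in law under both $\Pq_\mu$ and $\Pq_\U$. Let $\Sigma_\mu$ and $\Sigma$ be the supports of the two limits. They are closed subsets of $[0,\infty)\times[0,1]$. The variable $T/t_G$ falls in any fixed open interval of $(0,\infty)$ with probability bounded below. So for every $\alpha>0$ there is a $\beta$ with $(\alpha,\beta)\in\Sigma$. We claim the following, for every fixed $j\ge1$.
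\begin{enumerate}[(i)]
\item If $(a_1,b_1)\in\Sigma_\mu\cup\Sigma$, $(a_i,b_i)\in\Sigma$ for $2\le i\le j$, and $\sum a_i>1$, then $\sum b_i\ge1$.
\item If $(a_i,b_i)\in\Sigma$ for $1\le i\le j$ and $\sum a_i<1$, then $\sum b_i\le1$.
\end{enumerate}

Suppose (i) fails. By Proposition~\ref{pro:iid}, for some $\gamma>0$ the event $\{\tau_j>(1+\gamma)t_G,\ I_j\le(1-\gamma)\log n\}$ has probability bounded below under $\PP_\mu$ or under $\PP_\U$. By Lemma~\ref{lem:lower}, $\EE[d((1+\gamma)t_G)]$ is then bounded below. This is a contradiction.

Suppose (ii) fails. By Proposition~\ref{pro:iid}, for some $\gamma>0$ the number $p$ in Proposition~\ref{pro:upper} is bounded below when $t=(1-3\gamma)t_G$. Take $s=r=\gamma t_G$. Since $K\lesssim1$, the number $p'$ is bounded below as well. With $M$ a large constant and $\lambda$ as in \eqref{eq:lambda}, we get $d((1-\gamma)t_G)\le1-c$ whp. This is again a contradiction, and the claim is proved.

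Let $(\alpha,\beta)\in\Sigma$ with $\alpha>0$ small. Applying (i) to $\lfloor1/\alpha\rfloor+1$ copies of this point gives $\beta\ge\alpha/(1+\alpha)$.

Suppose that $(a,b)\in\Sigma$ has $b>\min\{a,1\}$, so that $a<b\le1$. Let $m$ be maximal with $a+m\alpha<1$. Then $b+m\beta\ge b+(1-a-\alpha)/(1+\alpha)>1$ for small $\alpha$, contrary to (ii). So $b\le\min\{a,1\}$ on $\Sigma$. In particular $\beta\le\alpha$.

Suppose next that $(a,b)\in\Sigma_\mu$ has $b<\min\{a,1\}$. Let $m\ge0$ be minimal with $a+m\alpha>1$. Then $b+m\beta\le b+(1-a)^++\alpha<1$ for small $\alpha$, contrary to (i). So $b\ge\min\{a,1\}$ on $\Sigma_\mu$.

We have shown that $\Pq_\U(\zeta>\gamma)\to0$ and $\Pq_\mu(\zeta<-\gamma)\to0$ along the subsequence, for every $\gamma>0$. Taking $\mu$ to be the point mass at a maximising vertex proves \eqref{Lin}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:class}(b)]
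Assume that $G$ has cutoff and that \eqref{Lin} holds. Fix $\gamma\in(0,1/2)$, and let $\I\subseteq[0,2t_G]$ be an interval of $\gamma t_G$ consecutive times. Each step is a crossing with conditional probability at least $\eps/(\Delta+1)$. So for $0\le f\le1$,
\begin{equation}\label{eq:window}
\frac1{|\I|}\sum_{s\in\I}\Eq^\eta_x[f(X_s)]\le C\sum_{j\ge1}\Eq^\eta_x\big[f(W_j)\1_{\{\tau_j-1\in\I\}}\big].
\end{equation}
The number of crossings by time $3t_G$ has bounded second moment. Hence the terms with $j>j_0$ sum to at most $C/j_0$. To show that the left side is small, it thus suffices to treat each fixed $j$.

\emph{Lower bound.} Let $\I=[(1-2\gamma)t_G,(1-\gamma)t_G]$ and let $\eta$ be arbitrary. Under $\Pq^\eta_\U$ every $Z_{i-1}$ is uniform, so \eqref{Lin} gives $I_j/\log n\le\tau_j/t_G+\oP(1)$ for fixed $j$. Take the sets $B_x$ of Lemma~\ref{lem:lower}, with $L=(1-\gamma/2)\log n$ and with $\log n$ in place of $j$. They have size $o(n)$, and for each fixed $j$
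\[
\Pq^\eta_\U\big(W_j\notin B_{X_0},\ \tau_j-1\in\I\big)\to0.
\]
Apply \eqref{eq:window} with $f=\1_{B_x^c}$ and average over $x$. We find $x$ and $s\in\I$ with $P^s(x,B_x^c)\to0$. Hence $d((1-2\gamma)t_G)\to1$.

\emph{Upper bound.} Let $\I=[(1+\gamma)t_G,(1+2\gamma)t_G]$, and let $f_B$ be as in Lemma~\ref{lem:upper} with $r=\gamma t_G$. By \eqref{eq:lambda}, both $\U(f_B)$ and $\pi_G(f_B)$ tend to $0$, uniformly in $B$ and $\eta$. For every $s\in\I$,
\[
\big|P^{(1+3\gamma)t_G}(x,B)-\pi(B)\big|\le\Eq^\eta_x[f_B(X_s)].
\]
By \eqref{eq:window}, it is enough to prove that for each fixed $j$
\begin{equation}\label{eq:goal}
\max_{x,B}\ \Eq^\eta_x\big[f_B(W_j)\1_{\{\tau_j-1\in\I\}}\big]=\oP(1).
\end{equation}
For $j=1$ we use $q_{s+1}\le\eps P_G^s$. The expectation is then at most $\eps|\I|\big(\pi_G(f_B)+d^G((1+\gamma)t_G)\big)$, which tends to $0$ because $G$ has cutoff.

Let $j\ge2$ and $\beta\in(0,\gamma)$. With probability at least $1-Cj\beta$ we have $T_i\ge\beta t_G$ for all $i\le j$. If in addition $\tau_j-1\in\I$, then $\sum_{i\le j}\min\{T_i/t_G,1\}\ge1+\beta$. The first half of \eqref{Lin} applies to each $\xi_i$, whatever the vertex $Z_{i-1}$. So, uniformly in $x$ and $\eta$,
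\[
\Pq^\eta_x\big(\tau_j-1\in\I,\ I_j<(1+\beta/2)\log n\big)\le Cj\beta+o(1).
\]
For the same reason $\max_x\Pq_x(Q(x,W)>(\log n)^{-4})\to0$. Define
\[
E_x=\big\{\tau_j-1\in\I,\ Q(x,W_1)\le(\log n)^{-4}\big\},\qquad\Psi_x(\eta)=\ex_M\big(\Pq^\eta_x(E_x,\,Z_j=\cdot\,)\big).
\]
Proposition~\ref{pro:spread}, with $\mu$ the point mass at $x$, gives $\EE[\Psi_x]\le Cj\beta+Cj^4/M+o(1)$ uniformly in $x$. The function $\Psi_x$ satisfies \eqref{eq:lip} with $F=\emptyset$ and with $\nu$ the restriction of $Q(x,\cdot)$ to its atoms of size at most $(\log n)^{-4}$. By Lemma~\ref{lem:conc} and a union bound,
\[
\max_x\Psi_x\le Cj\beta+Cj^4/M+\oP(1).
\]
Since $W_j=\eta(Z_j)$, the expectation in \eqref{eq:goal} is at most $\Psi_x+M\,\U(f_B)+o(1)$. Letting $n\to\infty$, then $M\to\infty$ and $\beta\to0$, proves \eqref{eq:goal}. So $G^*$ has cutoff whp at time $t_G$.
\end{proof}

\section{A specific family of graphs}\label{sec:example}

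The following example is in the spirit of \cite[Proposition 3]{BP}. It shows that the maximum in Theorem~\ref{thm:cutoff}(b) cannot be replaced by the average. It also shows that a general graph has no single threshold for cutoff.

\begin{proposition}
Let $H$ be a $3$-regular graph on $m\sim n\log\log n/\log n$ vertices with absolute spectral gap bounded below. Form $G$ by joining one vertex of $H$ to an end of a path on $n-m$ vertices. Then $G^*$ has cutoff whp for $\eps=(\log n)^{-1/2}$ and for $\eps=e^{-\sqrt{\log n}}$. It does not for $\eps=(\log n)^{-2}$, although then $h\asymp\log\log n$.
\end{proposition}

\begin{proof}
The first weight is covered by Theorem~\ref{thm:cutoff}. For the other two, $t_G\gtrsim n$ because the diameter is of order $n$. So by Theorem~\ref{thm:class}(a) we only have to test \eqref{L}.

Let $x$ be at distance more than $\eps^{-2}$ from $H$. We have $\Pq_x(T>\eps^{-2})\le e^{-c/\eps}\le n^{-2}$, and on the complementary event $W$ takes at most $3\eps^{-2}$ values. Hence $\Pq_x(\xi>u)\le3\eps^{-2}e^{-u}+n^{-2}$. With Lemma~\ref{lem:basic} this gives $h(x)\lesssim\log(1/\eps)$ and $\Eq_x[\xi\1_{\{\xi>\gamma\log n\}}]=o(1)$. There are $(1+o(1))m$ other vertices, and they contribute $O(\log\log n)$ to $h$.

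For $\eps=e^{-\sqrt{\log n}}$, the left side of \eqref{L} is therefore $O(\log\log n)$. Lemma~\ref{lem:basic} gives $h\gtrsim\log(1/\eps)=\sqrt{\log n}$, so \eqref{L} holds.

For $\eps=(\log n)^{-2}$ we get $h\asymp\log\log n$. A walk from a uniform vertex of $H$ avoids the attachment vertex up to time $T$ with probability $1-o(1)$. Moreover $T$ is of order $(\log n)^2$, while $H$ mixes in time $O(\log n)$. So for all but $o(m)$ vertices $x$ of $H$, the law $Q(x,\cdot)$ is within $o(1)$ of the uniform law on $H$. For these vertices $\Pq_x(\xi>\frac12\log n)\to1$. Hence $\Eq_\U[\xi\1_{\{\xi>\frac12\log n\}}]\gtrsim\log\log n\asymp h$, and \eqref{L} fails.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHSS} Z.~Baran, J.~Hermon, A.~\v Sarkovi\'c and P.~Sousi. Phase transition for random walks on graphs with added weighted random matching. arXiv:2306.13077. Statement numbers refer to the arXiv version.
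\bibitem{BHP} R.~Basu, J.~Hermon and Y.~Peres. Characterization of cutoff for reversible Markov chains. \emph{Ann. Probab.} 45 (2017).
\bibitem{BP} A.~Ben-Hamou and Y.~Peres. Cutoff for permuted Markov chains. arXiv:2104.03568.
\bibitem{BS} A.~Ben-Hamou and J.~Salez. Cutoff for nonbacktracking random walks on sparse random graphs. \emph{Ann. Probab.} 45 (2017).
\bibitem{BLPS} N.~Berestycki, E.~Lubetzky, Y.~Peres and A.~Sly. Random walks on the random graph. \emph{Ann. Probab.} 46 (2018).
\bibitem{BCS} C.~Bordenave, P.~Caputo and J.~Salez. Cutoff at the ``entropic time'' for sparse Markov chains. \emph{Probab. Theory Related Fields} 173 (2019).
\bibitem{Dub} B.~Dubail. Cutoff for mixtures of permuted Markov chains: reversible case. arXiv:2401.03937.
\bibitem{HSS} J.~Hermon, A.~Sly and P.~Sousi. Universality of cutoff for graphs with an added random matching. \emph{Ann. Probab.} 50 (2022), 203--240.
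\bibitem{LP} D.~A.~Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.
\bibitem{Tal} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81 (1995), 73--205.
\bibitem{Wil} D.~B.~Wilson. Generating random spanning trees more quickly than the cover time. \emph{Proc. 28th ACM Symposium on Theory of Computing} (1996), 296--303.
\end{thebibliography}

\end{document}
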